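\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Conical complex Monge-Amp\`ere flows]{A short proof of existence and regularity for conical complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J. Liu and C. Zhang on the existence, uniqueness and $C^{2,\alpha,\beta}$-regularity of conical parabolic complex Monge-Amp\`ere equations with weak initial data. The Laplacian estimate is obtained without a prior gradient estimate and without curvature computations. The regularity along the divisor follows from a blow-up argument and an elementary proof of the conical Liouville theorem.
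\end{abstract}

\maketitle

\section{Introduction}

Complex Monge-Amp\`ere equations with cone singularities along a divisor are a basic tool in the study of K\"ahler-Einstein metrics, see \cite{Don, CDS, GP}. Their parabolic versions regularize the initial data. In the absence of a divisor this was shown by Song-Tian \cite{SoT}, Sz\'ekelyhidi-Tosatti \cite{ST}, Guedj-Zeriahi \cite{GZ} and T\^o \cite{To}. For the conical K\"ahler-Ricci flow, see \cite{LXZ, LZZ}. The conical equation with an arbitrary nonlinearity was solved by J. Liu and C. Zhang \cite{LZ}, and the purpose of this paper is to simplify the proof of their theorem.

Throughout, $(M,\omega_0)$ is a compact K\"ahler manifold of dimension $n$ and $D=\{s=0\}$ is a smooth divisor. (Compactness and smoothness are implicit in \cite{LZ}.) We fix $\beta\in(0,1)$ and a smooth Hermitian metric $h$ on the line bundle of $D$. For small $\delta>0$, the form $\omega_\beta=\omega_0+\delta\ddb|s|_h^{2\beta}$ is a conical K\"ahler metric. Given a smooth function $F$ on $\mathbb R\times M$, the equation is
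\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=\log\frac{(\omega_0+\ddb\varphi)^n}{\omega_0^n}+F(\varphi,z)+(1-\beta)\log|s|_h^2,\qquad \varphi(0)=\varphi_0 .
\end{equation}
In \cite{LZ}, $\varphi_0$ belongs to $\mathcal E_p(M,\omega_0)$ for some $p>1$. This is the set of $\omega_0$-plurisubharmonic functions whose Monge-Amp\`ere measure has full mass and a density in $L^p$. By Ko\l odziej's theorem \cite{K98} and Dinew's uniqueness theorem \cite{Di}, such functions are continuous.

\begin{defi}[\cite{LZ}]\label{def}
A solution of \eqref{flow} on $[0,T]$ is a function $\varphi\in C^0([0,T]\times M)$ with $\varphi(0)=\varphi_0$, which is smooth and satisfies the equation on $(0,T]\times(M\setminus D)$, and which has the following bounds on $[\eta,T]$ for each $\eta>0$:
\begin{itemize}
\item $C^{-1}\omega_\beta\le\omega_0+\ddb\varphi\le C\omega_\beta$ and $|\dot\varphi|\le C$ on $M\setminus D$;
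\item $\varphi(t)$ is uniformly H\"older continuous on $(M,\omega_0)$.
\end{itemize}
\end{defi}

We use Donaldson's H\"older spaces \cite{Don}. In a chart with $D=\{z_1=0\}$, the class $C^{\alpha,\beta}$ consists of the functions that are $\alpha$-H\"older for the cone metric. A function $u$ is $C^{2,\alpha,\beta}$ if $u$ and the coefficients of $\partial u$ and $\partial\bar\partial u$ in the coframe $|z_1|^{\beta-1}dz_1,dz_2,\dots,dz_n$ are $C^{\alpha,\beta}$, and the coefficients involving exactly one of $dz_1,d\bar z_1$ vanish on $D$.

As in \cite{LZ}, we smooth the singular term and solve
\begin{equation}\label{app}
\begin{split}
&\frac{\partial\varphi_\varepsilon}{\partial t}=\log\frac{(\omega_0+\ddb\varphi_\varepsilon)^n}{\omega_0^n}+F(\varphi_\varepsilon,z)+(1-\beta)\log(\varepsilon^2+|s|_h^2),\\
&\varphi_\varepsilon(0)=\varphi_{0,\varepsilon}.
\end{split}
\end{equation}
The argument of \cite{LZ} starts with a gradient estimate of B\l ocki type. This estimate and the Laplacian estimate after it rest on the curvature analysis of regularized cone metrics in \cite{CGP, GP}. Third order and curvature estimates come next. Finally, the $C^{2,\alpha,\beta}$-regularity is obtained from a modification of Tian's estimate \cite{Ti}, whose details are omitted there. We replace these steps by two arguments.

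The first bounds the diagonal coefficients $g_{k\bar k}$ of the evolving metric in finitely many fixed charts. No curvature appears, and the only singular term is cancelled by the natural weight on $g_{1\bar1}$. The term $F''|\partial_k\varphi|^2$, which is the reason for the gradient estimates in \cite{ST, To, LZ}, is absorbed by adding a multiple of $\varphi^2$ to the test function.

The second is a blow-up argument in which convergence is needed only away from $D$. The Liouville theorem that it requires follows from the strong maximum principle for $\log(g_{1\bar1}g^{1\bar1})$. No nonlinear conical estimate is quoted; from the conical theory we use only Donaldson's Schauder theorem for the flat Laplacian.

\begin{thm}\label{main}
Let $\varphi_0$ be a continuous $\omega_0$-plurisubharmonic function, for instance $\varphi_0\in\mathcal E_p(M,\omega_0)$ with $p>1$. Then there is $T>0$ such that \eqref{flow} has exactly one solution on $[0,T]$. For $t\in(0,T]$, this solution satisfies
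\[
e^{-C/t}\omega_\beta\le\omega_0+\ddb\varphi(t)\le e^{C/t}\omega_\beta ,
\]
and $\varphi(t)\in C^{2,\alpha,\beta}$ for all $0<\alpha<\min\{1,\frac1\beta-1\}$.
\end{thm}

\begin{rem}
Several ingredients are borrowed. The lower bound for $\dot\varphi$ is the one in \cite{SoT, LZ}, and the uniqueness proof is a variant of Jeffres' barrier argument \cite{Je}. The cancellation of a quasi-plurisubharmonic term in a Laplacian estimate goes back to P\u aun \cite{Pa}, the use of a convex function of the potential appears in Phong-Sturm \cite{PS}, and Yao \cite{Yao} compares with local model metrics by another method. Deriving H\"older estimates from Liouville theorems is the method of Simon \cite{Si}, which Chen-Wang \cite{CW1, CW2} applied to conical equations. Lemma \ref{liou} is their Liouville theorem \cite{CW1}, proved there with a conical Calder\'on-Zygmund theory; for metric cones it is due to Chen-Donaldson-Sun \cite{CDS}, who also consider the maximum principle. We cannot quote the regularity theorem of \cite{CW1}, because it would require a bound on $\ddb\dot\varphi$.
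\end{rem}

The application to the elliptic equation given in \cite{LZ} follows at once.

\begin{thm}\label{ell}
If a bounded $\omega_0$-plurisubharmonic function $\varphi_0$ solves
\[
(\omega_0+\ddb\varphi_0)^n=e^{-F(\varphi_0,z)}|s|_h^{2\beta-2}\omega_0^n,
\]
then $\varphi_0\in C^{2,\alpha,\beta}$ for all $0<\alpha<\min\{1,\frac1\beta-1\}$.
\end{thm}

\begin{rem}
The deduction of Theorem \ref{ell} from Theorem \ref{main} is that of \cite{ST, LZ}. The case of $F$ affine in $\varphi$ is in \cite{GP}. For a recent elliptic approach to the smoothness of bounded solutions, also through a Laplacian estimate, see Badiane-Lu-Zeriahi \cite{BLZ}.
\end{rem}

Section 2 contains the estimates for \eqref{app}. In Section 3 we pass to the limit and prove uniqueness. Section 4 establishes the regularity along $D$, and Section 5 proves Theorem \ref{ell}.

\section{The uniform estimates for the approximating equations}

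By Demailly's regularization theorem (see \cite{BK}) and Dini's theorem, there are smooth functions $\varphi_{0,\varepsilon}$, $0<\varepsilon\le1$, with $\omega_0+\ddb\varphi_{0,\varepsilon}>0$, which converge uniformly to $\varphi_0$ as $\varepsilon\to0$. Any such family will do, and we may assume $|\varphi_{0,\varepsilon}-\varphi_0|\le1$. Rescaling $h$ only adds a constant to $F$, so we also assume $|s|_h\le1$. Constants $C,c>0$ do not depend on $\varepsilon$, and $\simeq$ means equivalence up to such constants.

Cover $M$ by finitely many coordinate polydiscs $U_m$, with coordinates defined near $\overline U_m$, such that either $D=\{z_1=0\}$ in the chart or $D\cap\overline U_m=\emptyset$. Choose open sets $V_m\Subset U_m$ that still cover $M$. The indices $a,b$ always run from $2$ to $n$. Put
\[
q=\varepsilon^2+|s|_h^2,\qquad \ell=\log q,\qquad \omega_\varepsilon=\omega_0+\delta\ddb q^\beta .
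\]

\begin{lem}\label{model}
In each chart we have $\ddb\ell\ge-C\omega_0$, $\ell_{a\bar a}\le C$, and
\begin{equation}\label{equiv}
\omega_\varepsilon\simeq q^{\beta-1}\sqrt{-1}dz_1\wedge d\bar z_1+\sum_a\sqrt{-1}dz_a\wedge d\bar z_a .
\end{equation}
In particular, $f_\varepsilon=\log(\omega_\varepsilon^n/\omega_0^n)+(1-\beta)\ell$ is uniformly bounded, and $c\,\omega_0\le\omega_\varepsilon\le C\omega_\beta$.
\end{lem}

\begin{proof}
Let $R_h$ be the curvature form of $h$ and let $\Sigma=\sqrt{-1}\langle\nabla s,\nabla s\rangle_h\ge0$. Then
\begin{align*}
\ddb\ell&=\varepsilon^2q^{-2}\,\Sigma-|s|_h^2q^{-1}R_h,\\
\ddb q^\beta&=\beta q^{\beta-2}(\varepsilon^2+\beta|s|_h^2)\,\Sigma-\beta q^{\beta-1}|s|_h^2R_h .
\end{align*}
So $\ddb\ell\ge-C\omega_0$ and, for small $\delta$, $\omega_\varepsilon\simeq\omega_0+q^{\beta-1}\Sigma$. In a chart meeting $D$ we have $\nabla s=dz_1+O(|z_1|)$ in a suitable frame, and $|z_1|^2\le Cq$. This gives $\Sigma_{a\bar a}\le Cq$ and \eqref{equiv}. In the other charts $q\simeq1$ and the claims are clear.
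\end{proof}

Equation \eqref{app} has a smooth solution for a short time. In this section we call it $\varphi$ and write
\[
\omega=\omega_0+\ddb\varphi,\qquad\phi=\varphi-\delta q^\beta,\qquad\tau=\tr_\omega\omega_\varepsilon,\qquad\Box=\partial_t-\Delta_\omega .
\]
We also write $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$, where $g$ is the matrix of $\omega$, and $F'=\partial F/\partial\varphi$. Then
\begin{equation}\label{basic}
\dot\phi=\dot\varphi=\log\frac{(\omega_\varepsilon+\ddb\phi)^n}{\omega_\varepsilon^n}+F+f_\varepsilon,\qquad
\Box\phi=\dot\varphi+\tau-n,\qquad\Box\dot\varphi=F'\dot\varphi .
\end{equation}

\begin{lem}\label{C0}
There is $T\in(0,1]$, independent of $\varepsilon$, such that for $0<t\le T$ in the interval of existence,
\[
|\varphi|\le C,\qquad\dot\varphi\ge n\log t-C .
\]
\end{lem}

\begin{proof}
Let $R=\|\varphi_0\|_\infty+4\delta+2$, and let $K\ge1$ bound $|F|+|f_\varepsilon|$ on $[-R,R]\times M$. As long as $|\varphi|\le R$, the maximum principle gives $|\phi|\le\|\phi(0)\|_\infty+Kt$, and hence $|\varphi|\le R-1+Kt$. So $|\varphi|<R$ up to the time $T=1/(2K)$.

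It follows that $\omega^n\simeq e^{\dot\varphi}\omega_\varepsilon^n$, and elementary inequalities for the eigenvalues give
\begin{equation}\label{amgm}
\tau\ge c\,e^{-\dot\varphi/n},\qquad\tr_{\omega_\varepsilon}\omega\le C\tau^{n-1}e^{\dot\varphi}.
\end{equation}
The function $\dot\varphi+\phi-n\log t$ tends to $+\infty$ as $t\to0$. At its minimum, \eqref{basic} gives $\tau\le C|\dot\varphi|+C/t$. If $\dot\varphi<0$ at that point, then $e^{-\dot\varphi/n}\le C/t$ by \eqref{amgm}. In either case the minimum is at least $-C$.
\end{proof}

The next estimate uses the following form of the Aubin-Yau computation. For any K\"ahler metric, any holomorphic coordinates and any fixed index $k$,
\begin{equation}\label{AY}
\Delta_\omega g_{k\bar k}=(\log\det g)_{k\bar k}+|\partial_kg|^2_\omega,\qquad
\Delta_\omega\log g_{k\bar k}\ge\frac{(\log\det g)_{k\bar k}}{g_{k\bar k}},
\end{equation}
where $|\partial_kg|_\omega^2=g^{i\bar l}g^{p\bar j}\,\partial_kg_{i\bar j}\,\partial_{\bar k}g_{p\bar l}$. The identity is obtained by differentiating $\log\det g$ twice. The inequality follows from it, because $\partial_ig_{k\bar k}=\partial_kg_{i\bar k}$ and the Cauchy-Schwarz inequality give $|\nabla g_{k\bar k}|^2\le g_{k\bar k}|\partial_kg|_\omega^2$.

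\begin{pro}\label{C2}
For $0<t\le T$ in the interval of existence,
\[
e^{-C/t}\omega_\varepsilon\le\omega\le e^{C/t}\omega_\varepsilon,\qquad|\dot\varphi|\le C/t .
\]
\end{pro}

\begin{proof}
In the chart $U_m$, the equation reads
\begin{equation}\label{G}
\dot\varphi=\log\det g+G,\qquad G=F(\varphi,z)+(1-\beta)\ell-\log\det g_0 .
\end{equation}
By \eqref{AY}, $\Box\log g_{k\bar k}\le G_{k\bar k}/g_{k\bar k}$. The chain rule gives
\[
G_{k\bar k}\le C(g_{k\bar k}+|\varphi_k|^2+1)+(1-\beta)\ell_{k\bar k}.
\]
Since $|\varphi_k|^2\le g_{k\bar k}|\nabla\varphi|^2$ and $1/g_{k\bar k}\le C\tau$, we get
\[
\Box\log g_{k\bar k}\le C(1+\tau+|\nabla\varphi|^2)+(1-\beta)\frac{\ell_{k\bar k}}{g_{k\bar k}} .
\]
For $k\ge2$ the last term is at most $C\tau$ by Lemma \ref{model}. For $k=1$ we use that the value of the nonnegative form $\ddb\ell+C\omega_0$ on a unit vector is at most its trace. This gives $\ell_{1\bar1}/g_{1\bar1}\le\Delta_\omega\ell+C\tau$. Hence the functions
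\[
w_{m,1}=\log g_{1\bar1}+(1-\beta)\ell,\qquad w_{m,a}=\log g_{a\bar a}
\]
satisfy
\begin{equation}\label{w}
\Box w_{m,k}\le C(1+\tau+|\nabla\varphi|^2),\qquad
\Big|\max_kw_{m,k}-\log\tr_{\omega_\varepsilon}\omega\Big|\le C_0
\end{equation}
on $\overline U_m$, where the second bound comes from \eqref{equiv}.

Fix smooth functions $\psi_m\le0$ on $\overline U_m$ with $\psi_m=0$ on $V_m$ and $\psi_m<-2C_0$ on $\partial U_m$. Set
\[
H_{m,k}=t(w_{m,k}+\psi_m)+B\varphi^2-A\phi .
\]
Maximize $H_{m,k}(t,x)$ over all $m$, $k$, $x\in\overline U_m$, and $t$ in a compact interval of existence starting at $0$. We claim that the maximum is at most $C$. This is clear if it occurs at $t=0$. If $t>0$, then $x\notin\partial U_m$, since otherwise a chart with $x\in V_{m'}$ would give a larger value by \eqref{w}. Therefore $\Box H_{m,k}\ge0$ at the maximum.

We have $\Box\psi_m\le C\tau$. Moreover, by \eqref{amgm} and direct computation,
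\[
w_{m,k}\le C(1+\tau+|\dot\varphi|),\qquad
\Box\varphi^2\le C(1+\tau+|\dot\varphi|)-2|\nabla\varphi|^2 .
\]
Fix $B$ so large that $-2B|\nabla\varphi|^2$ absorbs the gradient term in \eqref{w}. Then, at the maximum,
\[
0\le C_1(1+\tau+|\dot\varphi|)-A(\tau+\dot\varphi-n),
\]
with $C_1$ independent of $A$. The first inequality in \eqref{amgm} implies $\tau+|\dot\varphi|\le2(\tau+\dot\varphi)+C$. Taking $A=2C_1+1$, we find $\tau+|\dot\varphi|\le C$ at the maximum. So $w_{m,k}\le C$ there, and the claim follows.

Since the $V_m$ cover $M$, we conclude that $t\log\tr_{\omega_\varepsilon}\omega\le C$. This gives the upper bounds for $\omega$ and $\dot\varphi$. The lower bounds follow from these and Lemma \ref{C0}, which gives $\omega^n\ge c\,t^n\omega_\varepsilon^n$.
\end{proof}

Gradient bounds are now easy.

\begin{lem}\label{C1}
For each $\eta>0$, we have $|\nabla\varphi|+|\nabla\dot\varphi|\le C_\eta$ for $\eta\le t\le T$ in the interval of existence.
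\end{lem}

\begin{proof}
We work on $t\ge\eta/2$, where $\omega\simeq\omega_\varepsilon$ and $|\dot\varphi|\le C$. On $V_m$, Green's formula on a disc in the $z_k$-direction gives
\[
|\varphi_k|\le C\|\varphi\|_\infty+C\int\frac{|\varphi_{k\bar k}(\xi)|}{|z_k-\xi|}\,dA(\xi).
\]
If $k\ge2$, or if the chart misses $D$, then $\varphi_{k\bar k}$ is bounded, and so is $\varphi_k$. Otherwise $|\varphi_{1\bar1}|\le C(|z_1|+\varepsilon)^{2\beta-2}\le C(|z_1|+\varepsilon)^{\beta-2}$, and
\[
\int_\C\frac{(|\xi|+\varepsilon)^{\beta-2}}{|z_1-\xi|}\,dA(\xi)\le C(|z_1|+\varepsilon)^{\beta-1}.
\]
Indeed, both sides are homogeneous of degree $\beta-1$ in $(z_1,\varepsilon)$, and the integral is bounded when $|z_1|+\varepsilon=1$ because $0<\beta<1$. By \eqref{equiv}, $|\nabla\varphi|\le C$.

Now \eqref{G} and Lemma \ref{model} give $\partial_t\omega+\mathrm{Ric}(\omega)=\ddb G\ge-C\omega$. For $v=\dot\varphi$, Bochner's formula and \eqref{basic} then yield
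\[
\Box|\nabla v|^2\le C|\nabla v|^2+2|\nabla(F'v)||\nabla v|\le C|\nabla v|^2+C,\qquad\Box v^2\le C-2|\nabla v|^2 .
\]
Thus $\Box\big((t-\frac\eta2)|\nabla v|^2+Av^2\big)\le C$ for large $A$, and the maximum principle finishes the proof.
\end{proof}

We recall the interior Evans-Krylov estimate of the smooth theory, in the following form (Y. Wang \cite{YW}; see \cite[Theorem 1.5]{CW2}).

\begin{itemize}
\item[(EK)] If $g$ is a smooth K\"ahler metric on the unit ball of $\C^n$ with $\Lambda^{-1}I\le g\le\Lambda I$ and $|d\log\det g|\le\Lambda$, then $\|g\|_{C^\sigma(B_{1/4})}\le C(n,\Lambda,\sigma)$ for every $\sigma\in(0,1)$.
\end{itemize}

\begin{pro}\label{Ck}
The solution of \eqref{app} exists on $[0,T]$. On compact subsets of $(0,T]\times(M\setminus D)$, all its derivatives are bounded independently of $\varepsilon$.
\end{pro}

\begin{proof}
On such a set, $\log\det g=\dot\varphi-G$ is uniformly Lipschitz in space. So (EK) and the Schauder estimate bound $\varphi(t)$ in $C^{2,\sigma}$. Since $\dot\varphi$ is bounded, interpolation shows that the spatial derivatives of order at most two are also uniformly H\"older in $t$. Differentiating \eqref{G} and applying the parabolic Schauder estimates repeatedly bounds all derivatives. For fixed $\varepsilon$ the same argument applies on all of $M$, so the solution extends to $[0,T]$.
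\end{proof}

\section{The existence and uniqueness for the conical equation}

\begin{pro}\label{exist}
Along a sequence $\varepsilon\to0$, the functions $\varphi_\varepsilon$ converge to a solution $\varphi$ of \eqref{flow} on $[0,T]$. It satisfies the metric bounds of Theorem \ref{main}, and $|\nabla\varphi|_{\omega_\beta}+|\nabla\dot\varphi|_{\omega_\beta}\le C_\eta$ on $[\eta,T]\times(M\setminus D)$.
\end{pro}

\begin{proof}
By Proposition \ref{C2} and Lemma \ref{C1}, on $[\eta,T]$ the functions $\varphi_\varepsilon$ are uniformly Lipschitz in $t$ and uniformly Lipschitz in space for $\omega_\beta$. In particular they are uniformly $C^\beta$ for $\omega_0$. By Proposition \ref{Ck}, a subsequence converges uniformly on each $[\eta,T]\times M$ and locally smoothly on $(0,T]\times(M\setminus D)$. The limit $\varphi$ satisfies the equation and inherits the bounds of Section 2.

It remains to show that $\varphi(t)\to\varphi_0$ uniformly as $t\to0$. Integrating the lower bound for $\dot\varphi_\varepsilon$ in Lemma \ref{C0} gives
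\[
\varphi(t)\ge\varphi_0+nt\log t-Ct .
\]
For the other direction, let $\kappa>0$ and choose a smooth function $u$ with $\varphi_0<u<\varphi_0+\kappa$. Then $\varphi_{0,\varepsilon}<u$ for small $\varepsilon$. At a spatial maximum of $\varphi_\varepsilon-u$ we have $0<\omega_0+\ddb\varphi_\varepsilon\le\omega_0+\ddb u$. Since $\ell$ is bounded above, $\dot\varphi_\varepsilon\le C_u$ there. Hence $\varphi_\varepsilon\le u+C_ut$, and so $\varphi(t)\le\varphi_0+\kappa+C_ut$.
\end{proof}

\begin{pro}\label{uniq}
Equation \eqref{flow} has at most one solution on $[0,T]$.
\end{pro}

\begin{proof}
The difference $w$ of two solutions satisfies $\partial_tw=Lw+bw$ off $D$. Here $|b|\le K$ on $(0,T]$, and $L$ is the average of the Laplacians of the metrics on the segment between the two solutions. On $[\eta,T]$ these metrics are bounded below by a multiple of $\omega_0$, so $|L\log|s|_h^2|<C_\eta$. For $\kappa>0$, consider
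\[
e^{-Kt}w+\kappa\big(\log|s|_h^2-C_\eta t\big)\qquad\text{on }[\eta,T]\times M .
\]
This function attains its maximum off $D$. Wherever it is positive, $w>0$, and $\partial_t-L$ applied to it is negative. So it has no positive maximum with $t>\eta$. Letting $\kappa\to0$ gives $e^{-Kt}w\le\|w(\eta)\|_\infty$, and letting $\eta\to0$ gives $w\le0$. By symmetry, $w=0$.
\end{proof}

\section{The regularity of the solution along the divisor}

This section is local and elliptic. Fix $0<\alpha<\min\{1,\frac1\beta-1\}$. Write $z=(z_1,z')$ and put
\[
X=\{z\in\C^n:z_1\ne0\},\qquad r=|z_1|^\beta,\qquad\hat\omega=\ddb(r^2+|z'|^2).
\]
From now on, norms, distances and $\nabla$ refer to the flat metric $\hat\omega$. We compute in its local Euclidean coordinates $(\zeta,z')$, where $\zeta=z_1^\beta$.

For a real $(1,1)$-form $\gamma$, we call the $\gamma_{\zeta\bar a}$ its \emph{mixed coefficients}. Let $\cP$ be the space of parallel real $(1,1)$-forms on $X$. A loop around $\{z_1=0\}$ multiplies $\zeta$ by $e^{2\pi\sqrt{-1}\beta}\ne1$. Hence $\cP$ consists of the forms with constant coefficients whose mixed coefficients vanish. We shall use the following observation twice.

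\begin{itemize}
\item[$(*)$] Let $\gamma$ be a smooth closed real $(1,1)$-form on $X$ with vanishing mixed coefficients, such that $|\nabla\gamma|\to0$ as $r\to\infty$. Then the $\gamma_{a\bar b}$ are constant.
\end{itemize}
Indeed, $\partial_\zeta\gamma_{a\bar b}=\partial_a\gamma_{\zeta\bar b}=0$, and likewise $\partial_{\bar\zeta}\gamma_{a\bar b}=0$. So $\gamma_{a\bar b}$ depends only on $z'$, and its gradient vanishes on letting $r\to\infty$.

For $p\in\C^{n-1}$ and $\lambda>0$, define
\begin{gather*}
\Phi_{p,\lambda}(z)=(\lambda^{1/\beta}z_1,\,p+\lambda z'),\qquad\gamma_{p,\lambda}=\lambda^{-2}\Phi_{p,\lambda}^*\gamma,\\
A_{p,\lambda}=\{\lambda/2<r<2\lambda,\ |z'-p|<\lambda\},\qquad E_\gamma(p,\lambda)=\min_{P\in\cP}\sup_{A_{p,\lambda}}|\gamma-P| .
\end{gather*}
The rescalings $\gamma\mapsto\gamma_{p,\lambda}$ fix every element of $\cP$. Together with the rotations of $z_1$, the maps $\Phi_{p,\lambda}$ act transitively on $X$. We study smooth K\"ahler metrics $\omega$ such that
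\begin{equation}\label{hyp}
\Lambda^{-1}\hat\omega\le\omega\le\Lambda\hat\omega,\qquad|\nabla f|\le\Lambda,\qquad\text{where }f=\log(\omega^n/\hat\omega^n).
\end{equation}

\begin{lem}\label{int}
Let $\Omega'\Subset\Omega\Subset X$ be open sets. If \eqref{hyp} holds on $\Omega$, then for all $P\in\cP$,
\[
\|\omega-P\|_{C^\alpha(\Omega')}\le C\Big(\sup_\Omega|\omega-P|+\sup_\Omega|\nabla f|\Big),
\]
where $C$ depends only on $n,\alpha,\beta,\Lambda,\Omega,\Omega'$.
\end{lem}

\begin{proof}
Work on a small Euclidean ball centred at $x\in\Omega'$, shrinking it as needed. By (EK), $\omega$ is bounded in $C^\alpha$. Let $\gamma=\omega-\omega(x)$, where $\omega(x)$ is extended with constant coefficients. Then $|\gamma|\le2\sup|\omega-P|$. The local $\partial\bar\partial$-lemma gives $\gamma=\ddb u$ with $|u|\le C\sup|\gamma|$ (see \cite[Lemma 2.1]{CW2}). We have
\[
\int_0^1\tr_{\omega(x)+\sigma\gamma}(\ddb u)\,d\sigma=f-f(x).
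\]
This is a uniformly elliptic linear equation for $u$ with coefficients bounded in $C^\alpha$, so the Schauder estimate applies.
\end{proof}

\begin{lem}\label{liou}
Let $\omega$ be a K\"ahler metric on $X$ such that $\Lambda^{-1}\hat\omega\le\omega\le\Lambda\hat\omega$ and $\omega^n/\hat\omega^n$ is constant. Then $\omega\in\cP$.
\end{lem}

\begin{proof}
Let $\cK$ be the set of all such metrics, with $\Lambda$ fixed. It is invariant under rescalings and rotations. By (EK) and the Schauder estimates, it is compact in $C^\infty_{loc}(X)$. In particular, its members satisfy $|\nabla\omega|\le C/r$.

For $\omega\in\cK$, consider the single-valued functions
\[
N=\log\big(g_{\zeta\bar\zeta}\,g^{\zeta\bar\zeta}\big)=\log|\partial_\zeta|_\omega^2+\log|d\zeta|_\omega^2,\qquad Q=\tr_{\hat\omega}\omega .
\]
By the Cauchy-Schwarz inequality, $N\ge0$, with equality exactly where the mixed coefficients vanish. The first summand of $N$ is $\omega$-subharmonic by \eqref{AY}. So is the second, by Bochner's formula, since $d\zeta$ is holomorphic and $\omega$ is Ricci-flat. By \eqref{AY} again, $\Delta_\omega Q=\sum_k|\partial_kg|_\omega^2$.

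Let $N_0$ be the supremum of $N$ over all points of $X$ and all members of $\cK$. By transitivity and compactness, it is attained by some member at some point. By the strong maximum principle, $N\equiv N_0$ for that member. Thus
\[
\cK'=\{\omega\in\cK:N\equiv N_0\}
\]
is nonempty, and it is again compact and invariant. The same reasoning, applied to $Q$ and $\cK'$, gives a member of $\cK'$ for which $Q$ is constant. This member is parallel, by the formula for $\Delta_\omega Q$. Hence its mixed coefficients vanish, and $N_0=0$.

So the mixed coefficients of \emph{every} $\omega\in\cK$ vanish. By $(*)$ the $g_{a\bar b}$ are constant, and then so is $g_{\zeta\bar\zeta}=\det g/\det(g_{a\bar b})$.
\end{proof}

The linear counterpart of this lemma is what determines the range of $\alpha$.

\begin{lem}\label{lin}
Let $P\in\cP$ be positive, and let $\gamma$ be a continuous closed real $(1,1)$-form on $X$. Suppose that $\tr_P\gamma$ is constant and that $E_\gamma(p,\lambda)\le C(1+\lambda)^\alpha$ for all $p,\lambda$. Then $\gamma\in\cP$.
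\end{lem}

\begin{proof}
Local potentials of $\gamma$ have constant $P$-Laplacian, so the coefficients of $\gamma$ are $P$-harmonic. The bound on $E_\gamma$ and the gradient estimate for harmonic functions give
\[
|\gamma_{\zeta\bar a}|\le C(1+r)^\alpha,\qquad|\nabla\gamma|\le C(1+r)^\alpha/r .
\]
Linear changes of $z_1$ and of $z'$ preserve these bounds, so we may assume $P=\hat\omega$.

Let $\theta=\arg z_1$. The coefficient $\gamma_{\zeta\bar a}=\beta^{-1}z_1^{1-\beta}\gamma_{1\bar a}$ has a Fourier expansion $\sum_{k\in\mathbb Z}u_k(r,z')e^{\sqrt{-1}(k-\beta)\theta}$. Here $|u_k|\le C(1+r)^\alpha$ and $Lu_k=0$, where
\[
L=\partial_r^2+\frac1r\partial_r+\Delta_{\mathbb R^{2n-2}}-\frac{\nu^2}{r^2},\qquad
\nu=\frac{|k-\beta|}\beta\ge\min\Big\{1,\frac1\beta-1\Big\}>\alpha .
\]
The positive function
\[
\Psi=r^\nu+r^{-\nu}+\log(1+r^2+|z'|^2)+4n/\nu^2
\]
satisfies $L\Psi\le0$, since $Lr^{\pm\nu}=0$ and $L\log(1+r^2+|z'|^2)\le4n/r^2$. For $\kappa>0$, the function $\pm\operatorname{Re}u_k-\kappa\Psi$ tends to $-\infty$ outside compact subsets of $(0,\infty)\times\C^{n-1}$. It is a subsolution of $L$, so it has no positive maximum. Letting $\kappa\to0$ gives $\operatorname{Re}u_k=0$, and in the same way $\operatorname{Im}u_k=0$.

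Thus the mixed coefficients vanish. By $(*)$ the $\gamma_{a\bar b}$ are constant, and the trace condition shows that $\gamma_{\zeta\bar\zeta}$ is constant.
\end{proof}

\begin{pro}\label{holder}
If $\omega$ satisfies \eqref{hyp} on $\{0<r<1,\ |z'|<1\}$, then $\tr_{\hat\omega}\omega$ is $C^{\alpha,\beta}$ near the origin.
\end{pro}

\begin{proof}
Consider the pairs $(p,\lambda)$ with $|p|<1$ and $\mu:=\lambda/(1-|p|)\le\frac12$. On these pairs $E_\omega$ is defined and bounded. We claim that
\begin{equation}\label{decay}
E_\omega(p,\lambda)\le C\mu^\alpha .
\end{equation}
If not, the finite numbers $S_j=\sup E_\omega/(\mu+\frac1j)^\alpha$ tend to infinity. Choose pairs $(p_j,\lambda_j)$ with
\[
e_j:=E_\omega(p_j,\lambda_j)\ge\tfrac12S_j\big(\mu_j+\tfrac1j\big)^\alpha .
\]
Since $e_j$ is bounded, $\mu_j\to0$. Also $\lambda_j\le\mu_j^\alpha=o(e_j)$. Hence the metrics $\omega_j=\omega_{p_j,\lambda_j}$ are defined on sets exhausting $X$, and the functions $f_j=\log(\omega_j^n/\hat\omega^n)$ satisfy $|\nabla f_j|\le\Lambda\lambda_j=o(e_j)$. For fixed $(p,\lambda)$ and large $j$, the pair $(p_j+\lambda_jp,\lambda_j\lambda)$ has $\mu\le2\lambda\mu_j$. Therefore
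\begin{equation}\label{growth}
E_{\omega_j}(p,\lambda)\le S_j\big(2\lambda\mu_j+\tfrac1j\big)^\alpha\le2e_j(1+2\lambda)^\alpha,\qquad E_{\omega_j}(0,1)=e_j .
\end{equation}

Let $P_j\in\cP$ realize $E_{\omega_j}(0,1)$, and put $\gamma_j=(\omega_j-P_j)/e_j$. When two of the sets $A_{p,\lambda}$ overlap, the corresponding minimizers differ by at most the sum of the two values of $E$. Following finite chains of such sets from $A_{0,1}$, we see from \eqref{growth} that the $\gamma_j$ are locally uniformly bounded on $X$. By Lemma \ref{int}, they are locally bounded in $C^\alpha$. Along a subsequence, $P_j\to P$, $e_j\to e\ge0$, and $\gamma_j\to\gamma$ locally uniformly. The limit $\gamma$ is closed and locally $C^\alpha$, and
\[
E_\gamma(0,1)=1,\qquad E_\gamma(p,\lambda)\le2(1+2\lambda)^\alpha .
\]

If $e>0$, then $P+e\gamma=\lim\omega_j$ has constant determinant. It is smooth by elliptic regularity, so $\gamma\in\cP$ by Lemma \ref{liou}. If $e=0$, then $P=\lim\omega_j$ is positive, and
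\[
\tr_P\gamma=\lim_{j\to\infty}\frac1{e_j}\log\frac{(P_j+e_j\gamma_j)^n}{P_j^n}
=\lim_{j\to\infty}\frac{f_j-\log(P_j^n/\hat\omega^n)}{e_j}.
\]
This is constant because $|\nabla f_j|=o(e_j)$, so $\gamma\in\cP$ by Lemma \ref{lin}. Both cases contradict $E_\gamma(0,1)=1$, which proves \eqref{decay}.

Now let $Q=\tr_{\hat\omega}\omega$, and let $x,y\in X$ be points near the origin at distance $d$. By \eqref{decay}, for $|p|\le\frac12$ and $\lambda\le\frac14$, the oscillation of $Q$ on $A_{p,\lambda}$ is at most $C\lambda^\alpha$.

If $d\le c\,r(x)$ for a small fixed $c$, apply Lemma \ref{int} on $A_{0,1}$ to $\omega_{p,\lambda}$, with $p=z'(x)$ and $\lambda=r(x)$. This gives
\[
|Q(x)-Q(y)|\le C(\lambda^\alpha+\lambda)(d/\lambda)^\alpha\le Cd^\alpha .
\]
Otherwise $r(x)$, $r(y)$ and $|z'(x)-z'(y)|$ are all less than $\lambda_0=Cd$. Then $x$ and $y$ are joined by a chain of overlapping sets $A_{p,2^{-k}\lambda_0}$, with $p\in\{z'(x),z'(y)\}$ and $k\ge0$, each used at most once. Summing the oscillations gives $|Q(x)-Q(y)|\le Cd^\alpha$ again.
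\end{proof}

To finish, we need Donaldson's linear Schauder theorem \cite{Don} (see also \cite[Theorem 2.5]{Br} and \cite{GS}). For $\alpha$ in our range, it states that a $W^{1,2}$ weak solution $u$ of $\Delta_{\hat\omega}u\in C^{\alpha,\beta}$ on a ball is $C^{2,\alpha,\beta}$ on smaller balls.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{exist} and \ref{uniq}, only the regularity of $\varphi(t)$ near a point of $D$ remains. Fix $t>0$ and a chart centred at that point, scaled so as to contain $\{r\le1,\ |z'|\le1\}$. For $\omega=\omega_0+\ddb\varphi(t)$, equation \eqref{flow} gives
\[
\log(\omega^n/\hat\omega^n)=\dot\varphi-F(\varphi,z)+(\text{a smooth function of }z).
\]
So \eqref{hyp} holds by Proposition \ref{exist}, and $\tr_{\hat\omega}\omega\in C^{\alpha,\beta}$ by Proposition \ref{holder}. Also $\tr_{\hat\omega}\omega_0\in C^{\alpha,\beta}$, because $|z_1|^{2-2\beta}=r^{2/\beta-2}$. Hence, off $D$, the function $\Delta_{\hat\omega}\varphi(t)$ agrees with a $C^{\alpha,\beta}$ function. The gradient of $\varphi(t)$ is bounded and $\{r<\kappa\}$ has volume $O(\kappa^2)$, so this equation also holds weakly across $D$. Donaldson's theorem now gives $\varphi(t)\in C^{2,\alpha,\beta}$.
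\end{proof}

\section{Proof of Theorem \ref{ell}}

The Monge-Amp\`ere density of $\varphi_0$ lies in $L^p$ for $1<p<1/(1-\beta)$, so $\varphi_0$ is continuous. Take smooth functions $u_\varepsilon\to\varphi_0$ uniformly. By Yau's theorem \cite{Yau}, there are smooth K\"ahler potentials $\varphi_{0,\varepsilon}$ and constants $c_\varepsilon$ with
\[
(\omega_0+\ddb\varphi_{0,\varepsilon})^n=c_\varepsilon e^{-F(u_\varepsilon,z)}(\varepsilon^2+|s|_h^2)^{\beta-1}\omega_0^n .
\]
Here $c_\varepsilon\to1$, and the densities converge in $L^p$ to that of $\varphi_0$. Ko\l odziej's stability theorem \cite{K03} says that, in this situation, the potentials converge uniformly after adding suitable constants. So we may use the $\varphi_{0,\varepsilon}$ as initial data in \eqref{app}. Then
\[
\dot\varphi_\varepsilon(0)=\log c_\varepsilon+F(\varphi_{0,\varepsilon},z)-F(u_\varepsilon,z)\longrightarrow0
\]
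uniformly. By the last equation in \eqref{basic} and the maximum principle, $|\dot\varphi_\varepsilon|\le e^{CT}\|\dot\varphi_\varepsilon(0)\|_\infty\to0$ on $[0,T]\times M$. The solution given by Proposition \ref{exist} is therefore equal to $\varphi_0$ at all times, and Theorem \ref{main} shows that $\varphi_0\in C^{2,\alpha,\beta}$. \qed

\end{document}
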